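\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\hull}[1]{\langle #1\rangle}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}

\title{Computable Points in Unions of Star-Shaped Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
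A non-empty co-r.e.\ closed Euclidean set need not contain a computable point. Le~Roux and Ziegler have shown that it does if it is convex, or planar and star-shaped.

We prove the same for finite unions of star-shaped sets in every dimension, and even for infinite unions whose star-points form a convergent sequence. Two convergent sequences do not suffice. A countable compact set of star-points suffices precisely up to dimension three, and an arbitrary countable one precisely up to dimension two.
\end{abstract}

\section{Introduction}
The solution set of a computable real equation comes with negative information: a point which is not a solution can be recognized as such in finite time. The standard notions are the following \cite{Weih00}.

\begin{definition}
A point $x\in\IR^d$ is \emph{computable} if some Turing machine outputs $q_n\in\IQ^d$ with $\|x-q_n\|\le2^{-n}$ for all $n$. A closed set $A\subseteq\IR^d$ is \emph{co-r.e.}\ if some Turing machine lists open rational balls whose union is $\IR^d\setminus A$.
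\end{definition}

\subsection{Convex and Star-Shaped Sets}
The singular coverings of \cite{KrLa57,ZaTs62} yield a non-empty co-r.e.\ closed set $P\subseteq[0,1]$ without computable points. \textsc{Le Roux} and \textsc{Ziegler} \cite{LeZi08} found geometric conditions which exclude this behaviour:

\begin{fact}\label{f:LZ}
A non-empty co-r.e.\ closed set $A\subseteq\IR^d$ contains a computable point if it is convex, or if $d=2$ and it is star-shaped.
\end{fact}

Every countable non-empty co-r.e.\ closed set has a computable point, too, because it has an isolated one. The present work determines how far these two reasons, star shape and countability, can be combined.

\subsection{Guards}
We borrow the language of art gallery problems \cite{ORou87}.

\begin{definition}
Let $A\subseteq\IR^d$. A point $c$ \emph{sees} a point $x$ if the segment $[c,x]$ lies in $A$. A set $G\subseteq A$ \emph{guards} $A$ if every point of $A$ is seen by some $c\in G$. The elements of $G$ are then called \emph{guards}.
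\end{definition}

Thus $A$ is star-shaped if one guard suffices, and a union of $m$ star-shaped sets if $m$ guards do.

\begin{theorem}\label{t:main}
Let $\emptyset\ne A\subseteq\IR^d$ be co-r.e.\ closed and guarded by $G$. Then $A$ contains a computable point in each of the following cases:
\begin{enumerate}
\item[a)] $d$ is arbitrary, and $G$ is finite or, more generally, compact with at most one accumulation point;
\item[b)] $d\le3$, and $G$ is countable and compact;
\item[c)] $d\le2$, and $G$ is countable.
\end{enumerate}
\end{theorem}

No effectivity is required of the guards, or of the individual star-shaped sets which they see. Each of the three numerical bounds is sharp:

\begin{theorem}\label{t:sharp}
There are non-empty co-r.e.\ compact sets without computable points
\begin{enumerate}
\item[a)] in $\IR^5$, guarded by a compact set with two accumulation points;
\item[b)] in $\IR^4$, guarded by a countable compact set;
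\item[c)] in $\IR^3$, guarded by a countable set.
\end{enumerate}
\end{theorem}

Section~\ref{s:flats} constructs oracles which find points in co-r.e.\ closed sets but reveal no new affine equation satisfied by a guard. Section~\ref{s:pos} uses them to prove Theorem~\ref{t:main}. The main obstacle is that finite guardedness need not pass to the intersection of $A$ with an affine subspace, whose points may be seen only from outside. Section~\ref{s:neg} proves Theorem~\ref{t:sharp}. We leave open the case of compact $G\subseteq\IR^4$ with finitely many, but at least two, accumulation points.

\section{Computability of Flats}\label{s:flats}
The following is standard for subsets of Euclidean space and of Cantor space $\{0,1\}^\omega$; see \cite{Weih00,BrPr03}. Claims a) and b) hold uniformly, compact sets being given with a bound. All claims relativize.

\begin{fact}\label{f:basic}
\begin{enumerate}
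\item[a)] Finite unions, finite products, effective countable intersections and computable preimages of co-r.e.\ closed sets are co-r.e.\ closed.
\item[b)] A computable image of a co-r.e.\ compact set is co-r.e.\ compact.
\item[c)] Isolated points of co-r.e.\ closed sets are computable.
\end{enumerate}
\end{fact}

In particular the relation ``$[c,x]\subseteq A$'' is co-r.e.\ closed if $A$ is, since it suffices to test rational convex combinations.

\subsection{Computable Hulls}
A \emph{flat} is a non-empty affine subspace, and $L\vee M$ denotes the affine hull of $L\cup M$. A flat is \emph{computable} if it is spanned by computable points. The computable reals form a field, so this is equivalent to being defined by affine equations with computable coefficients. Hence joins and non-empty intersections of computable flats are computable. Every point $c$ therefore lies in a smallest computable flat, which we denote by $\hull c$. A computable flat is co-r.e.\ closed, and computable points are dense in it.

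\begin{lemma}\label{l:span}
The linear span of a co-r.e.\ compact set $V\subseteq\IR^n$ has a basis of computable vectors.
\end{lemma}
\begin{proof}
Choose a basis $v_1,\dots,v_r\in V$ of the span, and a set $J$ of $r$ columns in which the matrix with rows $v_j$ is invertible. Choose closed rational boxes $B_j\ni v_j$ so small that this remains true for all matrices with rows in $B_1,\dots,B_r$. If $S$ has its $j$-th row in $V\cap B_j$ for each $j$, then $S_J^{-1}S$ is the unique basis matrix of the span with the identity in the columns $J$. So this matrix is the only element of a co-r.e.\ compact set, and is computable by Fact~\ref{f:basic}.
\end{proof}

\subsection{Oracles Preserving Hulls}
Call $Y\in\{0,1\}^\omega$ \emph{diagonal over} $X$ if $Y(e)\ne\varphi^X_e(e)$ whenever the $e$-th machine with oracle $X$ halts on input $e$. We recall a classical property of such oracles; compare \cite{JoSo72}.

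\begin{fact}\label{f:PA}
If $Y$ is diagonal over $X$, then every non-empty closed subset of $\IR^n$ which is co-r.e.\ relative to $X$ contains a point computable from $X\oplus Y$.
\end{fact}

Indeed, of two $X$-co-r.e.\ compact sets which are not both empty, $Y$ selects a non-empty one. This permits repeated bisection.

Given a sequence $\calM=(Z_0,Z_1,\dots)$ of oracles, an \emph{$\calM$-point} is a point computable from finitely many $Z_n$. An \emph{$\calM$-flat} is a flat spanned by $\calM$-points. A closed set is \emph{$\calM$-co-r.e.}\ if it is co-r.e.\ relative to finitely many $Z_n$.

\begin{proposition}\label{p:oracle}
For every countable $G\subseteq\IR^d$ there is a sequence $\calM$ such that
\begin{enumerate}
\item[a)] $\calM$-points are dense in every $\calM$-co-r.e.\ closed subset of any $\IR^n$;
\item[b)] every $\calM$-flat which contains a point $c\in G$ contains $\hull c$.
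\end{enumerate}
\end{proposition}
\begin{proof}
Consider the sequences $Z=(Z_n)_n$ in which every $Z_n$ is diagonal over $Z_0\oplus\dots\oplus Z_{n-1}$. They form a non-empty co-r.e.\ closed subset of Cantor space. All of them satisfy a), by Fact~\ref{f:PA} applied within small rational boxes.

We shrink this class once for every pair consisting of an oracle machine and a point $c\in G$, keeping it non-empty and co-r.e.\ closed. Let $\calP$ be the current class. Read the outputs $q_0,q_1,\dots$ of the machine as approximations to the coefficient vector of an affine function $h_Z:\IR^d\to\IR$.

Suppose that, for some $Z\in\calP$, an output $q_n$ is undefined or two outputs violate $\|q_n-q_m\|\le2^{-n}+2^{-m}$. Then restrict $\calP$ so that this failure occurs for all its members: require the same divergence, or fix a finite prefix of $Z$. Otherwise $Z\mapsto h_Z$ is computable on $\calP$. If $h_Z(c)\ne0$ for some $Z\in\calP$, fix a finite prefix of $Z$ which ensures this. In the remaining case leave $\calP$ unchanged. By Lemma~\ref{l:span}, the common zero set of the $h_Z$, $Z\in\calP$, is then a computable flat through $c$. Thus all these functions vanish on $\hull c$.

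By compactness some $\calM$ lies in all the classes obtained. Every affine function whose coefficients form an $\calM$-point and which vanishes at $c\in G$ then vanishes on $\hull c$. Since an $\calM$-flat is the common zero set of such functions, b) follows.
\end{proof}

\section{Guarded Sets \emph{with} Computable Points}\label{s:pos}
Throughout this section $A\ne\emptyset$ is co-r.e.\ closed and guarded by a countable set $G$, and $\calM$ is as in Proposition~\ref{p:oracle}. When $G$ is compact we assume that $A$ is compact, too, by intersecting it with a rational cube containing $G$.

Write $X*Y$ for the union of all segments $[x,y]$ with $x\in X$ and $y\in Y$. We omit braces around single points. For a flat $L$ and a closed set $X$, let $\Reg_LX$ be the closure of the interior of $X\cap L$ \emph{relative to} $L$. Call $L$ \emph{full} if $\Reg_LA\ne\emptyset$. It suffices to find a full computable flat. A \emph{simplex of} an $\calM$-flat $L$ will mean a simplex whose vertices are $\calM$-points spanning $L$. Every non-empty relatively open subset of $L$ contains one.

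\begin{lemma}\label{l:reg}
Let $L$ be a flat, $X,Y$ compact sets, and $e$ a point.
\begin{enumerate}
\item[a)] $\Reg_L(X\cup Y)=\Reg_LX\cup\Reg_LY$.
\item[b)] $e*\Reg_LX\subseteq\Reg_{L\vee e}(e*X)$.
\item[c)] If $L$ is an $\calM$-flat and $c\notin L$ sees a non-empty relatively open subset of $L$, then $L\vee c'$ is full for some $\calM$-point $c'\in\hull c\setminus L$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) A non-empty relatively open set $O\subseteq X\cup Y$ either lies in $X$ or has the non-empty relatively open subset $O\setminus X\subseteq Y$.

b) If $O$ is open in $L$, then $\{te+(1-t)x:0<t<1,\ x\in O\}$ is open in $L\vee e$ and dense in $e*\overline O$.

c) Let $T$ be a simplex of $L$ seen by $c$. The set $\{c'\in\hull c:c'*T\subseteq A\}$ is $\calM$-co-r.e.\ and contains $c$. So it contains an $\calM$-point outside $L$. Now apply b).
\end{proof}

\subsection{Countably Many Guards}
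In low dimensions a single flat of maximal dimension settles the matter.

\begin{proof}[Proof (Theorem~\ref{t:main}b and c)]
Suppose that $A$ has no computable point. Any $\calM$-point of $A$ is a full $\calM$-flat. Let $L$ be a full $\calM$-flat of maximal dimension. By Lemma~\ref{l:reg}c), a guard outside $L$ sees only a closed nowhere dense part of $L$. By Baire's Theorem, the guards in $L$ therefore see a dense subset of $\Reg_LA$, and one of them sees a simplex $T$ of $L$.

Let $F$ be the join of the flats $\hull c$, $c\in G\cap L$. It is computable, and $F\subseteq L$ by Proposition~\ref{p:oracle}b). It is not a single point, as it meets $A$. The full flat $L$ is not computable, so $F\subsetneq L\subsetneq\IR^d$. Hence $d\ge3$, which proves c).

Now let $d=3$ and $G$ be compact. Then $F$ is a line, and by compactness the guards in $L$ see all of $\Reg_LA$. The non-empty $\calM$-co-r.e.\ set $\{x\in F:x*T\subseteq A\}$ has an $\calM$-point $x$. This point lies in $\Reg_LA$ by Lemma~\ref{l:reg}b), so some $c\in G\cap L\subseteq F$ sees it. The segment $[c,x]\subseteq A\cap F$ has no computable point, whence $x=c$. But then the $\calM$-flat $\{c\}$ contains $\hull c$, and $c$ is computable: a contradiction.
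\end{proof}

\subsection{Finitely Many Guards}
We shall replace the guards by nearby $\calM$-points. These need not guard $A$, but they do guard an increasing sequence of subsets.

\begin{definition}
Let $c_1,\dots,c_m\in G$, and let $U$ be an open rational ball or $\IR^d$. A \emph{tower} for these data consists of compact sets $X_1\subseteq X_2\subseteq\dots\subseteq A$ and $\calM$-points $e^k_i\in\hull{c_i}$ with $\lim_ke_i^k=c_i$, such that every $x\in X_k\cap U$ satisfies $[e_i^k,x]\subseteq X_{k+1}$ for some $i\le m$.
\end{definition}

The sets $X_k$ and the sequences $(e_i^k)_k$ are not required to be effective.

\begin{lemma}\label{l:tower}
Let $A$ be compact and $T\subseteq A$ a simplex of an $\calM$-flat $L$. A tower with $T\subseteq X_1$ exists in each of the following cases:
\begin{enumerate}
\item[a)] $c_1,\dots,c_m$ together see all of $A\cap U$;
\item[b)] $U=\IR^d$, and $c_1,\dots,c_m$ lie in $L$ and together see all of $\Reg_LA$.
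\end{enumerate}
\end{lemma}

\begin{proposition}\label{p:descent}
Let a tower for $c_1,\dots,c_m$ and $U$ be given.
\begin{enumerate}
\item[a)] If $U=\IR^d$ and $X_1\ne\emptyset$, then some computable flat is full.
\item[b)] If $L$ is an $\calM$-flat with $U\cap\Reg_LX_1\ne\emptyset$, then $L\vee F$ is full for some computable flat $F$ containing one of the $c_i$.
\end{enumerate}
\end{proposition}

The two claims a), with $U=\IR^d$ and $T=L$ a single $\calM$-point of $A$, already give

\begin{corollary}\label{c:finite}
A non-empty co-r.e.\ closed subset of $\IR^d$ which is a finite union of star-shaped sets contains a computable point.
\end{corollary}

\begin{proof}[Proof (Lemma~\ref{l:tower})]
For a tuple $e=(e_1,\dots,e_m)$ and a compact set $S$ put
\[
\Gamma_eS\;:=\;(S\setminus U)\;\cup\;\bigcup_{i\le m}\{x:[e_i,x]\subseteq S\}.
\]
This is a compact subset of $S$. The operator $\Gamma_e$ is monotone and, since $m$ is finite, commutes with decreasing intersections. We choose tuples $e^k\in\prod_i\hull{c_i}$ of $\calM$-points, within $1/k$ of $c=(c_1,\dots,c_m)$, such that
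\begin{equation}\label{e:tower}
T\;\subseteq\;\Gamma_{e^1}\cdots\Gamma_{e^k}A .
\end{equation}
Suppose this is done up to $k\ge0$. Consider the set of all $e\in\prod_i\hull{c_i}$ with $T\subseteq\Gamma_{e^1}\cdots\Gamma_{e^k}\Gamma_eA$. It is $\calM$-co-r.e.\ closed by Fact~\ref{f:basic}a), as all quantifiers over $T$ and over segments are universal and may be restricted to rational convex combinations. By Proposition~\ref{p:oracle}a), we obtain $e^{k+1}$ once we know that this set contains $c$.

In case a) that holds because $\Gamma_cA=A$. In case b), all $e^j_i$ lie in $L$ by Proposition~\ref{p:oracle}b). For tuples $e$ from $L$, Lemma~\ref{l:reg}a,b) gives $\Reg_L\Gamma_eS\subseteq\Gamma_e\Reg_LS$. Applying $\Reg_L$ to \eqref{e:tower} therefore yields
\[
T\;\subseteq\;\Gamma_{e^1}\cdots\Gamma_{e^k}\Reg_LA\;\subseteq\;\Gamma_{e^1}\cdots\Gamma_{e^k}\Gamma_cA .
\]

Finally let $X_k:=\bigcap_{l\ge k}\Gamma_{e^k}\cdots\Gamma_{e^l}A$. Then $T\subseteq X_1$ and $X_k=\Gamma_{e^k}X_{k+1}\subseteq X_{k+1}$.
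\end{proof}

The next proof descends through smaller and smaller flats. At each step it keeps only points which are approached from the interior of the previous flat. As a result, guards outside the current flat can be disregarded.

\begin{proof}[Proof (Proposition~\ref{p:descent})]
We treat both claims together. In case a) put $L:=\emptyset$ and call a compact set \emph{large} if it is non-empty. In case b) call a compact set $S$ large if $U\cap\Reg_LS\ne\emptyset$. In either case large sets meet $U$, and a finite union is large if and only if one of its members is.

Let $\calF$ be the family of all compact subsets of the sets $X_k$. Consider flats $B=L\vee F$, where $F$ is a computable flat containing some $c_i$. A \emph{trace} on $B$ is a map $D$ from $\calF$ to compact sets such that
\begin{enumerate}
\item[i)] $D(X)\subseteq X\cap B$ and $D(X\cup Y)=D(X)\cup D(Y)$;
\item[ii)] $e*D(X)\subseteq D(e*X)$ whenever $e\in B$ and $X,\,e*X\in\calF$;
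\item[iii)] if $c_i\notin B$, then for all but finitely many $k$ there is no $X\in\calF$ with $e^k_i*X\in\calF$ and $D(X)$ large;
\item[iv)] $\Reg_MD(X)$ is large for some $X\in\calF$ and some $\calM$-flat $M$ with $L\subseteq M\subseteq B$.
\end{enumerate}
Traces are monotone by i). The identity is a trace on $\IR^d$. Indeed iv) holds with $M=L$ in case b), and in case a) with $M=\{e_i^1\}$ for some $e^1_i\in X_2$.

Choose a trace $D$ with $\dim B$ minimal. For this trace choose $M$ in iv) of maximal dimension, and put $E(X):=\Reg_MD(X)$. By Lemma~\ref{l:reg}a,b), the map $E$ satisfies i) and ii) with $M$ in place of $B$.

It also satisfies iii) with $M$ in place of $B$. For $c_i\notin B$ this follows from $E(X)\subseteq D(X)$. Let $c_i\in B\setminus M$. Since $B$ is an $\calM$-flat, it contains $\hull{c_i}$. So $e:=e_i^k$ lies in $B\setminus M$ for all but finitely many $k$. If $X,\,e*X\in\calF$, then
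\[
E(X)\;\subseteq\;e*\Reg_MD(X)\;\subseteq\;\Reg_{M\vee e}\big(e*D(X)\big)\;\subseteq\;\Reg_{M\vee e}D(e*X).
\]
The last set is not large, by maximality of $M$. Hence neither is $E(X)$.

Now fix $X$ with $E(X)$ large. Take $k$ such that $X\subseteq X_k$ and such that $k$ exceeds the finitely many exceptions in iii) for $E$. The set $X$ is the union of $X\setminus U$ and the compact sets
\[
Y_i\;:=\;\{x\in X:[e_i^k,x]\subseteq X_{k+1}\},\qquad i\le m .
\]
So $E(Y_i)$ is large for some $i$. As $e_i^k*Y_i\in\calF$, we have $c_i\in M$.

Let $F'$ be the join of all $\hull{c_j}$ with $c_j\in M$, and put
\[
B':=L\vee F',\qquad D'(Y):=B'\cap E(Y)\quad(Y\in\calF).
\]
By Proposition~\ref{p:oracle}b) we have $B'\subseteq M$, and $B'$ contains the same $c_j$ as $M$ does. Thus $D'$ inherits i), ii) and iii) from $E$. It also satisfies iv). In case b), the set $\Reg_LD'(X)=\Reg_LE(X)$ is large. In case a), the $\calM$-point $e:=e_i^k$ lies in $B'$ and in $e*E(Y_i)\subseteq E(e*Y_i)$, so the flat $\{e\}$ and the set $e*Y_i$ will do.

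Hence $D'$ is a trace on $B'\subseteq M\subseteq B$. Minimality forces $M=B$, and so $\Reg_BA\supseteq E(X)\ne\emptyset$.
\end{proof}

\subsection{A Convergent Sequence of Guards}
It remains to find a flat on which only finitely many guards matter.

\begin{proof}[Proof (Theorem~\ref{t:main}a)]
The set $G$ is countable, and there is $g\in G$ each of whose neighbourhoods contains all but finitely many guards. Put $H:=\hull g$. Consider the full $\calM$-flats $L$ for which $L\vee H$ is computable. Any $\calM$-point of $A\cap H$ is one. Among them choose $L$ with
\[
\delta(L)\;:=\;\dim(L\vee H)-\dim L
\]
minimal and, subject to this, with $\dim L$ maximal.

If $g\in L$, then $H\subseteq L$, so $L$ is computable and we are done. Assume $g\notin L$. Then $G\cap L$ is finite. Moreover $g$ sees only a nowhere dense part of $L$. Otherwise Lemma~\ref{l:reg}c) would give a full $\calM$-flat $L\vee g'$ with $g'\in H\setminus L$, which has the same join with $H$ and smaller $\delta$.

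We claim that the guards in $L$ see all of $\Reg_LA$. Suppose not. Then some $x$ in the relative interior of $A\cap L$ is seen neither from $G\cap L$ nor from $g$. Visibility is a closed relation. So there are an open rational ball $U\ni x$ and a neighbourhood $N$ of $g$ such that no guard in $N\cup L$ sees any point of $U$. Thus $A\cap U$ is seen by finitely many guards $c_1,\dots,c_m$, all outside $L$.

Apply Lemma~\ref{l:tower}a) to a simplex of $L$ inside $A\cap U$, and then Proposition~\ref{p:descent}b). We obtain a computable flat $F$ such that $L\vee F$ is full and strictly contains $L$. The flat $(L\vee F)\vee H$ is computable. Also $\delta(L\vee F)\le\delta(L)$, because points of $H$ which extend $L$ to $L\vee H$ also extend $L\vee F$ to $L\vee F\vee H$. This contradicts the choice of $L$ and proves the claim.

Now Lemma~\ref{l:tower}b) applies to the guards in $L$, and Proposition~\ref{p:descent}a) yields a full computable flat.
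\end{proof}

\subsection{Related Work}
Lemma~\ref{l:reg}b) extends a step in the proof of Fact~\ref{f:LZ}, where a segment and a point off its line produce a triangle. The oracles of Proposition~\ref{p:oracle} generate a Scott set \cite{Scot62}, and their construction is an instance of the forcing of \textsc{Jockusch} and \textsc{Soare} \cite{JoSo72}. A related use of that method is \textsc{Simpson}'s Scott set in which all definable reals are computable, a result going back to \textsc{Friedman} \cite{Simp05}.

Topological conditions which ensure computable points have been given by \textsc{Miller} \cite{Mill02} and \textsc{Iljazovi\'c} \cite{Ilja09}. Contractibility is not such a condition, even in the plane, as shown by \textsc{Kihara} \cite{Kiha12}. Nor can sight along a segment be relaxed to sight along two consecutive segments: the set $(P\times[0,1])\cup([0,1]\times P)$ considered in \cite{LeZi08} would then need only one guard. In the Hilbert cube even convexity is insufficient \cite{Neum15}. For the uniform problem of finding points in convex or connected sets see \cite{LePa15,BLMP19}.

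\section{Guarded Sets \emph{without} Computable Points}\label{s:neg}

\subsection{Dimension Three}
\begin{proof}[Proof (Theorem~\ref{t:sharp}c)]
Let $P\subseteq[0,1]$ be non-empty, co-r.e.\ closed and without computable points. The set
\[
A\;:=\;\big\{(x,r,rq)\;:\;x\in[0,1],\ q\in P,\ \dist(x,P)\le r\le1\big\}
\]
is co-r.e.\ compact by Fact~\ref{f:basic}. A point of $A$ with $r>0$ computes $q\in P$, and one with $r=0$ has $x\in P$. So no point of $A$ is computable.

The endpoints of the components of $\IR\setminus P$ form a countable set $P_0$. It is dense in $P$, because $P$ contains no interval. Given $(x,r,rq)\in A$ with $r>0$, there is therefore $p\in P_0$ with $|x-p|\le r$, and $(p,0,0)$ sees the given point. The points with $r=0$ are all seen by $(0,1,q_0)$, for any fixed $q_0\in P$.
\end{proof}

\subsection{Fans and Funnels}
The guards just used have uncountable closure. The other two examples need a set in which a non-computable point can be approximated in a controlled way.

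\begin{lemma}\label{l:cantor}
There are decreasing, uniformly co-r.e.\ compact sets $C_n\subseteq[0,1]^2$ and $R_n\subseteq C_n\times C_n$, with intersections $C$ and $R$, and a computable sequence of rational points $\gamma_n\in C_n$ converging to some $\gamma\in C$, such that the following hold.
\begin{enumerate}
\item[a)] No point of $C$ lies on a computable line. In particular none is computable.
\item[b)] $R_n$ contains $C_n\times\{\gamma_n\}$ and the diagonal of $C_n$.
\item[c)] $R\setminus(C\times\{\gamma\})$ is covered by \emph{pieces} $\{(p,p+b):p\in Q\}\subseteq R$, where $b\in\IQ^2$ and $Q\subseteq C$ is co-r.e.\ compact, possibly empty. Each piece has an \emph{order} $k\ge0$. The pieces of order $k$ form a finite list computable from $k$, and satisfy $\|p+b-\gamma_k\|\le2^{-k}$ for $p\in Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin in Cantor space with a movable marker construction of a familiar kind; compare \cite{MaPo70}. We define partial $\{0,1\}$-valued functions $\emptyset=g_0\subseteq g_1\subseteq\dots$ with $\dom g_s\subseteq\{0,\dots,s-1\}$. Let $a_{0,s}<a_{1,s}<\dots$ list the complement of $\dom g_s$. At step $s$ look for the least $e$ which has not yet acted, such that $a_{e,s}\le s$ and $\varphi_e(a_{e,s})$ halts within $s$ steps. If there is none, put $g_{s+1}:=g_s$. Otherwise $e$ \emph{acts}: extend $g_s$ to all integers in $[a_{e,s},s]$, choosing $g_{s+1}(a_{e,s})\ne\varphi_e(a_{e,s})$.

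Each $e$ acts at most once, and this leaves $a_{e',s}$ unchanged for $e'<e$. So each $a_{e,s}$ is eventually constant, and no computable sequence extends all $g_s$. Furthermore,
\begin{equation}\label{e:true}
\text{if $k<n$ and $k\notin\dom g_n$, then the restriction of $g_n$ to $\{0,\dots,k-1\}$ is $g_k$,}
\end{equation}
since an action below $k$ at a step $s\ge k$ puts $k$ into the domain.

Let $C_n$ consist of all sequences extending $g_n$, let $\gamma_n$ be the extension by zeros, and let $\gamma:=\lim_n\gamma_n$. Let $R_n$ consist of the pairs $(x,y)\in C_n\times C_n$ such that, for every $k<n$ with $x(k)\ne y(k)$, the sequence $y$ agrees with $\gamma_k$ below $k$. These sets decrease, and b) follows from \eqref{e:true}.

Let $(x,y)\in R$. If $x$ and $y$ differ infinitely often, then $y=\gamma$. Otherwise let $k$ be their last position of difference, or $0$ if there is none. Then $y$ agrees with $\gamma_k$ below $k$ and with $x$ above $k$. Split the set of all pairs in $R$ with this property according to the first $k+1$ bits of $x$ and $y$. These are the pieces of order $k$.

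Now transfer everything to the plane by the embedding $x\mapsto\sum_{k\ge0}x(k)\,(3^{-k-1},4^{-k-1})$. Claim c) is immediate. A computable line gives an equation $\sum_kx(k)w_k=t$ with $w_k=\alpha3^{-k-1}+\beta4^{-k-1}$, where $\alpha,\beta,t$ are computable and $(\alpha,\beta)\ne0$. For large $k$ we have $|w_k|>\sum_{j>k}|w_j|$. So the equation has only finitely many solutions $x\in\{0,1\}^\omega$, and these are computable by Fact~\ref{f:basic}c). This proves a).
\end{proof}

A \emph{chart} is an injective affine map $\iota:\IR^2\to\IR^d$ with rational coefficients; its image is its \emph{plane}. Charts $\iota,\kappa$ are \emph{homothetic} if $\iota(p)=\kappa(ap+v)$ for some $a>0$ and $v$. Two planes in $\IR^4$, or their charts, are \emph{transversal} if the join of the planes is $\IR^4$.

\begin{definition}
A \emph{fan} is a pair $f=(\iota,\kappa)$ of homothetic or transversal charts. Put
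\[
f[S]\;:=\bigcup_{(p,q)\in S}[\iota(p),\kappa(q)],\qquad |f|:=f[R].
\]
If $S$ is a piece of order $k$, then $f[S]$ is a \emph{bundle} of $f$ of order $k$. A plane $F$ is a \emph{spine} for a set $Y$ if no point $ty+(1-t)u$ with $y\in Y$, $u\in F$ and $0<t\le1$ is computable.
\end{definition}

Note that $\iota(C)\subseteq|f|$. Every point of $|f|$ outside the bundles is seen within $|f|$ by $\kappa(\gamma)$.

\begin{lemma}\label{l:spine}
Let $Y$ be a bundle of a fan $(\iota,\kappa)$ in $\IR^4$. Let $z,w\in\IQ^4$ and a rational $\varepsilon>0$ be given.
\begin{enumerate}
\item[a)] If $\iota,\kappa$ are homothetic, one can find a rational spine for $Y$ with rational points $z',w'$ within $\varepsilon$ of $z,w$. It can be chosen transversal to any given rational plane.
\item[b)] If $\iota,\kappa$ are transversal and $z,w$ lie in the plane of $\kappa$, one can find such a spine transversal to that plane.
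\item[c)] For every fan $f$, in $\IR^4$ or $\IR^5$, the set $|f|$ has no computable point.
\end{enumerate}
\end{lemma}
\begin{proof}
Replacing $\kappa(p)$ by $\kappa(p+b)$, we may assume $Y=\bigcup_{p\in Q}[\iota(p),\kappa(p)]$. Identify $\IR^4$ with the hyperplane $x_5=1$ of $\IR^5$, and extend the charts to linear maps $\hat\iota,\hat\kappa:\IR^3\to\IR^5$ with $\hat\iota(p,1)=\iota(p)$ and $\hat\kappa(p,1)=\kappa(p)$. Suppose that $a>0$ and a three-dimensional rational subspace $N$ meeting $\IR^4$ satisfy
\[
\im(\hat\iota-a\hat\kappa)\subseteq N,\qquad N+\im\hat\kappa=\IR^5 .
\]
Then $F:=N\cap\IR^4$ is a spine for $Y$. To see this, let $\pi:\IR^5\to\IR^2$ be a rational linear map with kernel $N$. We have $\pi\hat\iota=a\pi\hat\kappa$, so $\pi$ sends each point in the definition of a spine to a positive multiple of $\pi\hat\kappa(p,1)$ for some $p\in Q$. Were that point computable, some non-zero computable linear form would annihilate $\pi\hat\kappa(p,1)$. Since $\pi\hat\kappa$ is onto, $p$ would lie on a computable line, contrary to Lemma~\ref{l:cantor}a).

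a) Let $a$ be the ratio of the homothety. Then $\im(\hat\iota-a\hat\kappa)$ lies in the span of one non-zero rational vector $o\in\im\hat\kappa$. Let $N$ be spanned by $o$ and rational points $z',w'$ in general position near $z,w$.

b) Take $N:=\im(\hat\iota-a\hat\kappa)$ for a large rational $a$. Then $N+\im\hat\kappa=\im\hat\iota+\im\hat\kappa=\IR^5$. The plane $F$ is the image of $(a\kappa-\iota)/(a-1)$, which tends to $\kappa$ as $a\to\infty$.

c) A homothetic fan lies in a rational plane, so we may work in $\IR^4$. Bundles have spines, and hence no computable points. If $x\in|f|$ were computable, the non-empty co-r.e.\ compact set $\{(p,q)\in R:x\in[\iota(p),\kappa(q)]\}$ would therefore miss all pieces. Its second projection would be $\{\gamma\}$, making $\gamma$ computable.
\end{proof}

Our sets will be built effectively in stages $n=0,1,\dots$, each of which adds finitely many fans and finitely many co-r.e.\ compact sets. The \emph{result} of such a construction is the union of all these sets and of all $|f|$. Let $W_n$ be the union of the sets $f[R_n]$ over the fans added up to stage $n$. We say that $X$ is \emph{within $\varepsilon$ of} $Y$ if each point of $X$ has distance at most $\varepsilon$ from $Y$.

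\begin{lemma}\label{l:closure}
The result $A$ is co-r.e.\ compact provided that, for some integer $c$ and all $n\ge1$,
\begin{enumerate}
\item[i)] every set added at stage $n$ is within $c2^{-n}$ of $W_{n-1}$;
\item[ii)] every fan $f$ added at stage $n$ has a \emph{parent} $f'$, a fan from an earlier stage, with $f[R_n]$ within $c2^{-n}$ of $f'[R_n]$; and $f'$ or its parent belongs to stage $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By ii), $W_n$ is within $c2^{-n}$ of $W_{n-1}$. Summing, everything added after stage $n$ is within $c2^{-n}$ of $W_n$. Let $E_n$ be the union of the closed $c2^{-n}$-neighbourhood of $W_n$ and the sets added up to stage $n$. The $E_n$ are uniformly co-r.e.\ compact and contain $A$. We show $A=\bigcap_nE_n$.

Suppose $x\in\bigcap_nE_n\setminus A$. Then $\dist(x,W_n)\to0$. So there are fans $f_j$, added at stages $r_j$, and numbers $s_j\ge r_j$ such that
\[
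s_j\to\infty\qquad\text{and}\qquad\dist(x,f_j[R_{s_j}])\to0 .
\]
If one fan $f$ occurred infinitely often, compactness would give $x\in|f|\subseteq A$. Hence $r_j\to\infty$. By ii), the parents of the $f_j$ then have the same property, with $r_j$ in place of $s_j$. After at most two such steps infinitely many of the fans belong to stage $0$, so one of them occurs infinitely often: a contradiction.
\end{proof}

In both constructions all charts will map $[0,1]^2$ into one fixed ball, which also contains all the sets. Constants in $O(\cdot)$ depend only on this ball. A chart chosen at stage $n$ is \emph{at} $z$ if it maps $[0,1]^2$ to within $2^{-n}$ of $z$.

\begin{definition}
Let $Y$ be co-r.e.\ compact, $\kappa$ a chart whose plane is a spine for $Y$, and $z$ a rational point of that plane. To \emph{funnel $Y$ to $z$ with hub $\kappa$} at stage $n$, choose a chart $\iota$ at $z$ homothetic to $\kappa$. Add the fan $(\iota,\kappa)$ and the sets
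\[
\Phi:=\big\{ty+(1-t)u:\ y\in Y,\ u\in\iota([0,1]^2),\ 2^{-n}\le t\le1\big\},\qquad K:=\iota(C)*\Phi_0 ,
\]
where $\Phi_0$ is defined like $\Phi$ but with $t=2^{-n}$. The \emph{slices} of this funnel are
\[
K^j:=\big\{tx+(1-t)u:\ x\in\Phi_0,\ u\in\iota(C),\ 2^{-j}\le t\le2^{1-j}\big\},\qquad j\ge1 .
\]
To \emph{continue} at stage $n$ means: for every funnel made at a stage $r<n$, with hub $\kappa$ say, funnel its slice $K^{n-r}$ to $\kappa(\gamma_n)$ with the same hub.
\end{definition}

\begin{observation}\label{o:funnel}
\begin{enumerate}
\item[a)] We have $Y\subseteq\Phi$, and $\iota(\gamma)$ sees all of $\Phi$ within $\Phi\cup K$.
\item[b)] We have $K\subseteq\iota(C)\cup\bigcup_jK^j$, and the plane of $\kappa$ is a spine for $\Phi$ and for every $K^j$. So continuation is possible, and $\Phi\cup K$ has no computable point.
\item[c)] The set $K$ is within $O(2^{-n})$ of $z$.
\item[d)] If the fan $(\kappa,\kappa)$ is already present, then a funnel with hub $\kappa$ made by continuation satisfies the estimates of Lemma~\ref{l:closure}, its fan having the parent $(\kappa,\kappa)$.
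\end{enumerate}
\end{observation}
\begin{proof}
Moving from $ty+(1-t)u$ towards $\iota(\gamma)$ decreases $t$ and keeps $u$ in the convex set $\iota([0,1]^2)$. So the segment stays in $\Phi$ until it reaches $\Phi_0$, and the rest of it lies in $K$. This gives a). Every point of $\Phi$ or $K^j$ has the form $ty+(1-t)u$ with $t>0$, $y\in Y$ and $u$ in the spine. This form is preserved on moving part of the way towards the spine, which gives b). Claim c) holds because $\Phi_0$ and $\iota(C)$ are within $O(2^{-n})$ of $z$.

For d), let $\iota_0$ be the chart of the funnel of stage $r$ which is being continued. By c), its slice $K^{n-r}$ is within $O(2^{r-n}2^{-r})$ of $\iota_0(C)$. So the new sets $\Phi$ and $K$ are within $O(2^{-n})$ of $\iota_0(C)*\kappa(\gamma_n)$. By Lemma~\ref{l:cantor}b) this lies in $(\iota_0,\kappa)[R_n]\subseteq W_{n-1}$. Likewise the new fan $f$ has $f[R_n]$ within $2^{-n}$ of $\kappa(C_n)*\kappa(\gamma_n)\subseteq(\kappa,\kappa)[R_n]$.
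\end{proof}

Thus, if we continue at every stage, the points $\iota(\gamma)$ see everything except possibly the fans. The two examples differ in how the fans are guarded.

\subsection{Dimension Five}
\begin{proof}[Proof (Theorem~\ref{t:sharp}a)]
Take charts $\kappa_0,\kappa_1$ whose planes $F_0,F_1$ have join $\IR^5$. For $i=0,1$ and $n\ge1$ choose effectively a chart $\iota_{i,n}$, homothetic to $\kappa_i$, which maps $[0,1]^2$ to within $2^{-n}$ of $\kappa_i(\gamma_n)$. Put
\[
Y_i\;:=\;|(\kappa_i,\kappa_i)|\;\cup\;\bigcup_{n\ge1}|(\iota_{i,n},\kappa_i)|\;\subseteq\;F_i .
\]
This set is co-r.e.\ compact by Lemma~\ref{l:closure} and the last estimate in the proof of Observation~\ref{o:funnel}. It has no computable point by Lemma~\ref{l:spine}c). In homogeneous coordinates $F_0$ and $F_1$ span complementary subspaces of $\IR^6$. So $y\in F_{1-i}$ can be computed from any point $ty+(1-t)u$ with $t>0$ and $u\in F_i$. Hence $F_i$ is a spine for $Y_{1-i}$.

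At stage $0$ add the fans $(\kappa_i,\kappa_i)$. At stage $1$ funnel $Y_{1-i}$ to $\kappa_i(\gamma_1)$ with hub $\kappa_i$, for $i=0,1$. At all later stages continue. Use the chart $\iota_{i,n}$ for every funnel of stage $n$ with hub $\kappa_i$. The fans then make up exactly $Y_0\cup Y_1$.

The result $A$ is co-r.e.\ compact by Observation~\ref{o:funnel}d) and Lemma~\ref{l:closure}; stage $1$ only affects the constant. It has no computable point by Observation~\ref{o:funnel}b). Both $Y_i$ and all slices are funnelled, so the points $\iota_{i,n}(\gamma)$ guard $A$. For fixed $i$ they converge to $\kappa_i(\gamma)\in A$. Adding these two limits gives a compact guard set with at most two accumulation points, and by Theorem~\ref{t:main}a) with exactly two.
\end{proof}

\subsection{Dimension Four}
In $\IR^4$ there is no room for two such planes. We give every bundle its own spine instead, and let the corresponding hubs converge.

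\begin{proof}[Proof (Theorem~\ref{t:sharp}b)]
At stage $0$ introduce the hub $\mu(p):=(p,0,0)$ and add the fan $(\mu,\mu)$. The construction will maintain the following properties. The second chart of every fan is a hub. A hub $\lambda$ introduced at stage $n\ge1$ maps $[0,1]^2$ to within $2^{1-n}$ of $\mu(\gamma_n)$, and comes with the fans $(\lambda,\lambda)$ and $(\lambda,\mu)$. The latter are the only transversal fans.

At stage $n\ge1$ first continue. Then list all bundles of order at most $n$ of the fans now present which have not been listed before. Let $Y$ be one of them, belonging to the fan $(\iota,\kappa)$. There is an earlier hub $\eta$ such that
\begin{equation}\label{e:end}
\text{every segment defining $Y$ has an endpoint within $O(2^{-n})$ of $\eta(\gamma_n)$.}
\end{equation}
Indeed, one of the following cases applies.
\begin{itemize}
\item $Y$ has order $n$. Take $\eta:=\kappa$ and use Lemma~\ref{l:cantor}c).
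\item The fan has just been added by continuation. Take $\eta:=\kappa$, since $\iota$ is at $\kappa(\gamma_n)$.
\item Otherwise the fan was added at stage $n-1$ together with a new hub, which is one of its two charts. Take that hub as $\eta$. Its image of $[0,1]^2$ has diameter $O(2^{-n})$.
\end{itemize}
Put $w:=\mu(\gamma_n)$ and $z:=\eta(\gamma_n)$, except that for a transversal fan in the third case we put $z:=\mu(\gamma_{n-1})$. Then $z$ is always within $O(2^{-n})$ of $\eta(\gamma_n)$, and for a transversal fan both $z$ and $w$ lie in the plane of $\kappa=\mu$.

By Lemma~\ref{l:spine} we find a spine $F$ for $Y$, transversal to the plane of $\mu$, with rational points $z',w'$ within $2^{-n}$ of $z,w$. Introduce as a new hub a chart $\lambda$ of $F$ at $w'$. Add the fans $(\lambda,\lambda)$ and $(\lambda,\mu)$, and funnel $Y$ to $z'$ with hub $\lambda$. Doing so for each listed bundle completes stage $n$. All hubs, and therefore all charts, map $[0,1]^2$ into a fixed ball.

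We check the hypotheses of Lemma~\ref{l:closure}. Continuation is covered by Observation~\ref{o:funnel}d). The sets $(\lambda,\lambda)[R_n]$ and $(\lambda,\mu)[R_n]$ are within $O(2^{-n})$ of $\mu(C_n)*\mu(\gamma_n)\subseteq(\mu,\mu)[R_n]$, so these fans have the parent $(\mu,\mu)$. For the fan $f$ of the funnel for $Y$, the set $f[R_n]$ is within $O(2^{-n})$ of
\[
[\eta(\gamma_n),\mu(\gamma_n)]\;\subseteq\;(\eta,\mu)[R_n],
\]
so it has the parent $(\eta,\mu)$. Thus every fan reaches $(\mu,\mu)$ in at most two steps. The set $K$ of this funnel is within $O(2^{-n})$ of $\eta(\gamma_n)\in W_{n-1}$. By \eqref{e:end}, its set $\Phi$ is within $O(2^{-n})$ of $Y$. Finally $Y$ belongs to an earlier fan or to one just added by continuation, and so is within $O(2^{-n})$ of $W_{n-1}$. The result $A$ is therefore co-r.e.\ compact. It has no computable point by Lemma~\ref{l:spine}c) and Observation~\ref{o:funnel}b).

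Let $G$ consist of the points $\iota(\gamma)$ for all charts $\iota$ used, hubs included. Every chart is the first member of a fan, so $G\subseteq A$. Every slice and every bundle is funnelled, and the rest of a fan $(\iota,\kappa)$ is seen by $\kappa(\gamma)$. Hence $G$ guards $A$.

Each stage contributes finitely many guards, and a guard of stage $n$ is within $O(2^{-n})$ of $\eta(\gamma_n)$ for some hub $\eta$. Consider a sequence of distinct guards; their stages tend to infinity. If one hub $\eta$ occurs for infinitely many of them, a subsequence converges to $\eta(\gamma)\in G$. Otherwise the stages of the hubs tend to infinity as well, and the sequence converges to $\mu(\gamma)\in G$. So $G$ is countable and compact.
\end{proof}

This construction uses infinitely many hubs, whereas the one in $\IR^5$ needs only two. That leaves the following

\begin{question}
Does a non-empty co-r.e.\ closed subset of $\IR^4$ contain a computable point whenever it is guarded by a compact set with finitely many accumulation points?
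\end{question}

\end{document}
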